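\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Morphisms onto complete intersections]
{Finiteness of morphisms onto complete intersections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove a higher dimensional de Franchis--Severi theorem in positive characteristic which includes inseparable maps. Up to Frobenius and projective transformations, a normal projective variety of Picard number one has only finitely many morphisms onto smooth complete intersections without vector fields. The main step is that a morphism from any projective variety onto a smooth complete intersection of dimension at least two and degree at least three is infinitesimally rigid, even when the target is allowed to deform.
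\end{abstract}

\maketitle

By the theorems of de Franchis and Severi, a smooth projective curve has only finitely many separable maps onto curves of genus at least two, up to isomorphism of the target. This holds in every characteristic \cite{Samuel}. A non-constant map of curves is a separable map followed by a power of Frobenius, so the statement accounts for the inseparable maps as well.

Over the complex numbers much is known in higher dimension. Kobayashi and Ochiai \cite{KO} proved finiteness for a fixed target of general type, and Maehara \cite{Maehara} allowed the target to vary. Deformations of surjective morphisms were described by Hwang, Kebekus and Peternell \cite{HKP} for non-uniruled targets, and by Hwang and Mok \cite{HM} for a large class of Fano targets. Bounds for the degree of a morphism can be found in \cite{ARV} and \cite{Beauville}. In positive characteristic, Martin-Deschamps and Lewin-M\'en\'egaux \cite{DM} proved the theorem of Kobayashi and Ochiai for separable maps.

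Inseparable maps behave differently from dimension two on, because they need not factor through Frobenius. In characteristic $p\geq 5$ the Fermat surface of degree $p+1$ is of general type and unirational \cite{Shioda}, so dominant rational maps to it move in families. Morphisms can move too: the square of a supersingular elliptic curve maps onto every member of a non-isotrivial family of abelian surfaces \cite{MB}. One is left with the following problem.

\begin{ques}\label{ques}
For which targets of dimension at least two do the theorems of de Franchis and Severi hold for all surjective morphisms, separable or not? Do they hold for smooth hypersurfaces and complete intersections?
\end{ques}

We answer the second half of Question \ref{ques}. We are not aware of an earlier result of this kind for inseparable morphisms, even for surfaces in $\PP^3$.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral. A \emph{complete intersection} is a smooth subvariety $X\subset\PP^N$ of dimension $n\geq 2$ cut out by $c=N-n$ forms of degrees $d_1,\ldots,d_c\geq 2$.

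\begin{defn}
Let $\Phi:\PP^N\to\PP^N$ be the morphism which raises the coordinates to the $p$-th power. Two morphisms $Z\to\PP^N$ are \emph{projectively equivalent} if they differ by an automorphism of $\PP^N$. They are \emph{equivalent} if they become projectively equivalent after each is composed with some power of $\Phi$.
\end{defn}

\begin{thm}\label{thm:finite}
Let $Z$ be a normal projective variety of Picard number one. Up to equivalence, there are only finitely many morphisms from $Z$ to projective spaces whose image is a complete intersection $X$ with $H^0(X,T_X)=0$.
\end{thm}

\begin{rem}
The ambient space and the multidegree of $X$ are not fixed, and $X$ may be Fano, Calabi--Yau or of general type. The condition $H^0(X,T_X)=0$ excludes only projective spaces, quadrics, and odd dimensional intersections of two quadrics in characteristic $2$ \cite{Benoist}.
\end{rem}

The theorem rests on two statements about the pull-back of the tangent bundle. The first holds for every source and gives rigidity. The second bounds the degree.

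\begin{thm}\label{thm:rigid}
Let $X$ be a complete intersection of degree at least $3$, and let $f:Z\to X$ be a surjective morphism from a projective variety. Then
\[
f^*:H^i(X,T_X)\to H^i(Z,f^*T_X)
\]
is bijective for $i=0$ and injective for $i=1$.
\end{thm}

\begin{lem}\label{lem:fields}
Let $X$ be a complete intersection of degree at least $3$. Let $f:Z\to X$ be a finite surjective morphism from a normal variety, and put $H=f^*\OO_X(1)$.
\begin{enumerate}
\item We have $H^0(Z,f^*T_X)=H^0(X,T_X)$. This space is zero if $X$ is not an intersection of two quadrics.
\item Assume that $H^0(X,T_X)=0$. If $M$ is a line bundle on $Z$ such that $M$ and $H\otimes M^{-4}$ are ample, then $H^0(Z,f^*T_X\otimes M)=0$.
\end{enumerate}
\end{lem}

We first deduce the finiteness theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $A$ be an ample line bundle which generates the group of line bundles on $Z$ modulo numerical equivalence. Fix $b\geq 1$ such that $\Omega_Z^\vee\otimes A^b$ is globally generated. Let $f:Z\to\PP^N$ be a morphism with image $X$ as in the statement. Then $\deg X\geq 3$, and $H=f^*\OO(1)$ is numerically equivalent to $A^m$ for some $m\geq 1$. In particular $f$ is finite and $\dim Z=n$.

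Suppose that $f^*\Omega_X\to\Omega_Z$ vanishes at the generic point. Then the ratios of the coordinates of $f$ are $p$-th powers in $k(Z)$. Since $Z$ is normal, $f=\Phi\circ g$ for a morphism $g:Z\to\PP^N$. The image of $g$ is a Frobenius twist of $X$, so it is again a complete intersection without vector fields. Passing from $f$ to $g$ divides $m$ by $p$. After finitely many steps we may therefore assume that $f^*\Omega_X\to\Omega_Z$ is nonzero at the generic point. Its composition with a suitable map $\Omega_Z\to A^b$ is then a nonzero section of $f^*T_X\otimes A^b$. Lemma \ref{lem:fields}(2) gives
\[
m\leq 4b.
\]
Hence there are finitely many possibilities for the numerical class of $H$. As $2^c\leq d_1\cdots d_c\leq H^n$, there are also finitely many possibilities for $N$ and for the multidegree.

Fix these data. They determine the Hilbert polynomial of $X$, and that of the graph of $f$ with respect to $A\boxtimes\OO(1)$. Let
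\[
\mcM\subset \operatorname{Hilb}(\PP^N)\times\Hom(Z,\PP^N)
\]
be the scheme of pairs $(X',f')$ with these Hilbert polynomials such that $f'$ factors through $X'$. It is of finite type over $k$, and $\mathrm{GL}_{N+1}$ acts on it. We claim that the orbit of $(X,f)$ is open. This will finish the proof, since a noetherian space does not contain infinitely many disjoint nonempty open subsets.

A tangent vector to $\mcM$ at $(X,f)$ is a pair
\[
\nu\in H^0(X,N_{X/\PP^N}),\qquad v\in H^0(Z,f^*T_{\PP^N})
\]
such that the image of $v$ in $H^0(Z,f^*N_{X/\PP^N})$ is $f^*\nu$. Note that $v$ determines $\nu$. Consider the sequence
\[
0\to T_X\to T_{\PP^N}|_X\to N_{X/\PP^N}\to 0
\]
and its pull-back to $Z$. The image of $\nu$ in $H^1(X,T_X)$ pulls back to zero, so it is zero by Theorem \ref{thm:rigid}. Thus $\nu$ lifts to a section $w$ of $T_{\PP^N}|_X$. The difference $v-f^*w$ is a section of $f^*T_X$, and it comes from $X$, again by Theorem \ref{thm:rigid}. So $v$ is the pull-back of a section of $T_{\PP^N}|_X$. Since $X$ is linearly normal and $H^1(X,\OO_X)=0$, the Euler sequence shows that every such section comes from $\mathfrak{gl}_{N+1}$.

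The orbit is therefore a smooth locally closed subscheme with the same tangent spaces as $\mcM$. It follows that $\mcM$ is smooth along the orbit, of the same dimension, and that the orbit is open.
\end{proof}

\begin{rem}
Projective spaces clearly have to be excluded from Theorem \ref{thm:finite}, and so do quadrics. For $p=2$, the morphism
\[
(y_1:y_2:y_3:y_4)\mapsto (y_1^ly_2^l+y_3^ly_4^l:y_1^{2l}:y_2^{2l}:y_3^{2l}:y_4^{2l})
\]
maps $\PP^3$ onto the smooth quadric $x_0^2=x_1x_2+x_3x_4$. Different odd integers $l\geq 1$ give inequivalent morphisms.
\end{rem}

We turn to the proofs of Lemma \ref{lem:fields} and Theorem \ref{thm:rigid}. A vector field on $X$ is a twisted $(n-1)$-form. On $X$ itself, the Euler and conormal sequences give vanishing theorems for twisted forms in every characteristic; see \cite{Benoist} and \cite{Tian}. We use the same sequences on all finite covers of $X$ at once. A single cover may have intermediate cohomology, but this disappears in the limit by the following theorem of Hochster and Huneke.

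\begin{thm}[\cite{HH92}, see also \cite{Bhatt}]\label{thm:HH}
Let $Y$ be a projective variety over $k$ and $L$ an ample line bundle on $Y$. For $0<i<\dim Y$ and $t\in\ZZ$, every class in $H^i(Y,L^t)$ is killed by pull-back along some finite surjective morphism of varieties $Y'\to Y$.
\end{thm}

Let $G_1,\ldots,G_c$ be the equations of $X$, let $R$ be its homogeneous coordinate ring, and let $V=R_1$, with basis $x_0,\ldots,x_N$. Put
\[
\delta=\sum_{i=1}^c(d_i-1),\qquad \mcC=\bigoplus_{i=1}^c\OO_X(1-d_i).
\]
Then $\omega_X=\OO_X(\delta-n-1)$. We have $\deg X\geq 3$ if and only if $\delta\geq 2$. The case $\delta=2$ consists of cubics and intersections of two quadrics.

The elements $dG_i=\sum_j x_j\otimes\partial G_i/\partial x_j$ embed $\mcC$ as a subbundle of $V\otimes\OO_X$. Let $\mcP$ be the quotient. The Euler and conormal sequences give
\[
0\to\Omega_X(1)\to\mcP\to\OO_X(1)\to 0.
\]
Contraction with the last map defines $\iota:\wedge^r\mcP\to(\wedge^{r-1}\mcP)(1)$, with kernel $\Omega_X^r(r)$ and image $\Omega_X^{r-1}(r)$. Since $T_X\cong\Omega_X^{n-1}(n+1-\delta)$, the cases $r=n-1$ and $r=n$ yield exact sequences
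\begin{equation}\label{eq:sub}
0\to T_X(\delta-2)\to\wedge^{n-1}\mcP\xrightarrow{\ \iota\ }(\wedge^{n-2}\mcP)(1),
\end{equation}
\begin{equation}\label{eq:quot}
\bigl(\wedge^{n+1}V\otimes\OO_X(-1)\bigr)\oplus\bigl(\wedge^{n-1}V\otimes\mcC\bigr)\to\wedge^nV\otimes\OO_X\to T_X(\delta-1)\to 0.
\end{equation}
In \eqref{eq:quot} the first summand is mapped by the Koszul differential, and the second by exterior product with the $dG_i$.

\begin{defn}
Let $\HH^i$, $i\geq 0$, be additive functors from vector bundles on $X$ to abelian groups which turn short exact sequences into long exact sequences, with $\HH^0$ left exact. We call $\HH$ a \emph{Cohen--Macaulay theory} if $\HH^i(\OO_X(t))=0$ for all $0<i<n$ and all $t\in\ZZ$.
\end{defn}

Ordinary cohomology is one example, because $X$ is a complete intersection. In what follows, negative exterior powers are zero.

\begin{lem}\label{lem:presentation}
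Let $\HH$ be a Cohen--Macaulay theory. For $0\leq r\leq n-1$ and $t\in\ZZ$, the sequence
\[
\HH^0\bigl(\wedge^{r-1}V\otimes\mcC(t)\bigr)\to\HH^0\bigl(\wedge^rV\otimes\OO_X(t)\bigr)\to\HH^0\bigl((\wedge^r\mcP)(t)\bigr)\to 0
\]
is exact.
\end{lem}

\begin{proof}
Put $K_j=\wedge^{r-j}V\otimes(\operatorname{Sym}^j\mcC^\vee)^\vee(t)$. The dual of the Koszul complex of the surjection $V^\vee\otimes\OO_X\to\mcC^\vee$ gives, in any characteristic, an exact sequence
\[
0\to K_r\to\cdots\to K_1\to K_0\to(\wedge^r\mcP)(t)\to 0.
\]
Cut it into short exact sequences of vector bundles
\[
0\to B_{j+1}\to K_j\to B_j\to 0,
\]
where $B_0=(\wedge^r\mcP)(t)$ and $B_j=0$ for $j>r$. Each $K_j$ is a direct sum of twists of $\OO_X$, so $\HH^i(K_j)=0$ for $0<i<n$. For $1\leq j\leq r$ we obtain injections
\[
\HH^1(B_j)\hookrightarrow\HH^2(B_{j+1})\hookrightarrow\cdots\hookrightarrow\HH^{r-j+1}(B_r).
\]
The last group is zero, since $B_r=K_r$ and $1\leq r-j+1\leq n-1$. Hence $\HH^1(B_1)=\HH^1(B_2)=0$. So $\HH^0(K_0)\to\HH^0(B_0)$ and $\HH^0(K_1)\to\HH^0(B_1)$ are both surjective, which proves the lemma.
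\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
In case (1) put $M=\OO_Z$. Let $Y$ run through the normalizations of $Z$ in the finite extensions of $k(Z)$ inside a fixed algebraic closure. For a vector bundle $\mcE$ on $X$, set
\[
\HH^i(\mcE)=\varinjlim_Y H^i(Y,\mcE_Y\otimes M_Y),
\]
where the subscript denotes pull-back. In both cases $M\otimes H^t$ is ample or trivial for $t\geq 0$, and has ample inverse for $t<0$. Theorem \ref{thm:HH}, applied to each $Y$, shows that $\HH$ is a Cohen--Macaulay theory. Put $S_t=\HH^0(\OO_X(t))$. Then $S_t=0$ for $t<0$, and $S_0=k$ in case (1). The transition maps are injective for $i=0$, so $H^0(Z,f^*T_X\otimes M)$ is a subspace of $\HH^0(T_X)$.

By \eqref{eq:sub} and Lemma \ref{lem:presentation}, $\HH^0(T_X)$ is a subquotient of $\wedge^{n-1}V\otimes S_{2-\delta}$. This proves both assertions if $\delta\geq 3$. From now on assume that $\delta=2$, so that $\deg X\leq 4$.

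We claim that the multiplication map $V\otimes S_0\to S_1$ is injective. In case (1) this says that $X$ spans $\PP^N$. In case (2), suppose that $\sum x_js_j=0$ on some $Y$, where the sections $s_j\in H^0(Y,M_Y)$ are not all zero. Since $X$ spans $\PP^N$, there is a point $P=(a_0:\cdots:a_N)$ of $X$ with $\sum a_js_j\neq 0$. After a change of coordinates, $P=(1:0:\cdots:0)$ and $s_0\neq 0$. Let $D\subsetneq X$ be the image of the zero locus of $s_0$. The intersection of $X$ with $n-1$ general hyperplanes through $P$ is a curve which meets $D$ in finitely many points. Let $C$ be an irreducible component through $P$, with its reduced structure. Then $\deg C\leq 4$.

Let $\Gamma$ be the normalization of an irreducible curve in $Y$ which maps onto $C$, and let $a$ be the degree of $\Gamma\to C$. The section $s_0$ is not identically zero on $\Gamma$. Over a neighbourhood of $P$ we have
\[
s_0=-\sum_{j\geq 1}(x_j/x_0)s_j,
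\]
and the functions $x_j/x_0$ vanish at $P$. Choose a point above $P$ on the normalization of $C$. Its pull-back to $\Gamma$ is a divisor of degree $a$ on which $s_0$ vanishes. Therefore
\[
4\,M\cdot\Gamma\geq 4a\geq a\deg C=H\cdot\Gamma.
\]
This contradicts the ampleness of $H\otimes M^{-4}$ and proves the claim.

By \eqref{eq:sub} and Lemma \ref{lem:presentation}, $\HH^0(T_X)$ is the kernel of
\[
\wedge^{n-1}V\otimes S_0\longrightarrow
\bigl(\wedge^{n-2}V\otimes S_1\bigr)\Big/\sum_{d_i=2}(dG_i\wedge\wedge^{n-3}V)\cdot S_0 .
\]
This map is induced by the Koszul differential $\kappa:\wedge^{n-1}V\to\wedge^{n-2}V\otimes V$. For $d_i=2$, the space $dG_i\wedge\wedge^{n-3}V$ also lies in $\wedge^{n-2}V\otimes V$. By the claim, the kernel can thus be computed inside $\wedge^{n-2}V\otimes V\otimes S_0$. We get
\[
\HH^0(T_X)=U\otimes S_0,\qquad U=\kappa^{-1}\Bigl(\sum_{d_i=2}dG_i\wedge\wedge^{n-3}V\Bigr).
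\]
The same computation with ordinary cohomology gives $H^0(X,T_X)=U$, compatibly with pull-back. Thus $\HH^0(T_X)=H^0(X,T_X)\otimes S_0$, which proves (2) and the equality in (1). Finally, $\kappa$ is injective because $n\geq 2$, so $U=0$ if $X$ is a cubic.
\end{proof}

In characteristic zero, injectivity on $H^1$ follows from the trace map. Here we will use Lemma \ref{lem:fields} to reduce it to the case of the absolute Frobenius $F:X\to X$. That case needs one more vanishing statement.

\begin{lem}\label{lem:frobenius}
Let $X$ be a complete intersection of degree at least $3$ which is not an intersection of two quadrics. Then $\Hom(T_X,F^{e*}T_X)=0$ for all $e\geq 1$.
\end{lem}

\begin{proof}
Put $q=p^e$ and $\mcG=F^{e*}(\wedge^{n-1}\mcP)$. Write the trivial bundle $F^{e*}(\wedge^{n-1}V\otimes\OO_X)$ as $W\otimes\OO_X$. For each $s\in\ZZ$, the functors $\mcE\mapsto H^i(X,(F^{e*}\mcE)(s))$ form a Cohen--Macaulay theory, and $F^{e*}\mcC=\bigoplus\OO_X(q(1-d_i))$. So by Lemma \ref{lem:presentation} the map
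\begin{equation}\label{eq:free}
W\otimes R_s\to H^0(X,\mcG(s))
\end{equation}
is surjective for every $s$, and bijective for $s<q\min_i(d_i-1)$.

Since $F$ is flat, \eqref{eq:sub} embeds $F^{e*}T_X$ in $\mcG(q(2-\delta))$. It is therefore enough to show that every map
\[
\psi:T_X(\delta-1)\to\mcG(m),\qquad m=\delta-1-q(\delta-2),
\]
is zero. By the surjectivity of \eqref{eq:free}, the composition of $\psi$ with the surjection in \eqref{eq:quot} lifts to a map
\[
\widetilde\psi:\wedge^nV\otimes\OO_X\to W\otimes\OO_X(m).
\]

Suppose that $\delta\geq 3$. Then $m\leq 3-\delta\leq 0$. If $m<0$, then $\widetilde\psi=0$. If $m=0$, then $\widetilde\psi$ is a linear map $\wedge^nV\to W$. For distinct indices $j_0,\ldots,j_n$, the Koszul relations in \eqref{eq:quot} show that
\[
\sum_{l=0}^n(-1)^l\,\widetilde\psi(x_{j_0}\wedge\cdots\wedge\widehat{x_{j_l}}\wedge\cdots\wedge x_{j_n})\otimes x_{j_l}\in W\otimes R_1
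\]
maps to zero in $H^0(X,\mcG(1))$. Since $1<q$, this element is itself zero. The $x_{j_l}$ are linearly independent, so all the coefficients vanish, and again $\widetilde\psi=0$.

In the remaining case $X$ is a cubic, $m=1$ and $\mcC=\OO_X(-2)$. The map $\widetilde\psi$ sends the two kinds of relations in \eqref{eq:quot} to the kernel of \eqref{eq:free} for $s=2$ and $s=3$ respectively. These kernels are zero, since $3<2q$. So $\widetilde\psi$ factors through a map $T_X(1)\to W\otimes\OO_X(1)$, that is, through an element of $W\otimes H^0(X,\Omega_X)$. But $H^0(X,\Omega_X)$ is contained in $H^0(X,\mcP(-1))$, which is zero by Lemma \ref{lem:presentation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Pull-back to the normalization of $Z$ is injective on sections of vector bundles, so we may assume that $Z$ is normal. Let $Z\to Y\xrightarrow{\pi}X$ be the Stein factorization of $f$. By the Leray spectral sequence, $H^i(Y,\pi^*T_X)\to H^i(Z,f^*T_X)$ is bijective for $i=0$ and injective for $i=1$. So we may also assume that $f$ is finite. The case $i=0$ is then Lemma \ref{lem:fields}(1).

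Let $\xi\in H^1(X,T_X)$ be a class with $f^*\xi=0$. Assume first that $X$ is not an intersection of two quadrics. After replacing $Z$ by a further finite normal cover, we may assume that the field extension $k(Z)/k(X)$ is normal. Let $\Sigma$ be its automorphism group. The class $\xi$ defines a torsor $E\to X$ under $T_X$. Since $f^*\xi=0$, there is an $X$-morphism $Z\to E$. It is unique, because $H^0(Z,f^*T_X)=0$ by Lemma \ref{lem:fields}(1). Hence it is $\Sigma$-invariant and factors through $Z/\Sigma$. The field $k(Z)^\Sigma$ is purely inseparable over $k(X)$, so some power $F^e:X\to X$ factors through $Z/\Sigma\to X$. We conclude that $F^{e*}\xi=0$.

We control the kernel of Frobenius as Tango did for curves \cite{Tango}. There is an exact sequence
\[
0\to\OO_X\to F_*\OO_X\to B\to 0,
\]
where $B\subset F_*\Omega_X$ is the sheaf of locally exact forms. For a vector bundle $\mcE$, it shows that the kernel of $H^1(X,\mcE)\to H^1(X,F^*\mcE)$ is a quotient of
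\[
H^0(X,\mcE\otimes B)\subset H^0(X,F^*\mcE\otimes\Omega_X)=\Hom(T_X,F^*\mcE).
\]
By Lemma \ref{lem:frobenius} this group vanishes for $\mcE=F^{j*}T_X$ and all $j\geq 0$. Therefore $\xi=0$.

If $X$ is an intersection of two quadrics, known results give a splitting. The quotient of $R$ by $n-2$ general linear forms is the anticanonical ring of a smooth del Pezzo surface of degree $4$. This ring is $F$-regular in every characteristic (Example 5.5, \cite{Hara}). A Gorenstein local ring is $F$-regular if its quotient by a regular sequence is \cite{HH94a}. As $R$ is regular away from the vertex, it follows that $R$ is $F$-regular. So $R$ is a direct summand of each of its module-finite extensions \cite{HH94b}. Apply this to $\bigoplus_{t\geq 0}H^0(Z,f^*\OO_X(t))$ and take the degree zero part of a splitting. We find that $\OO_X\to f_*\OO_Z$ splits. Hence $f^*$ is injective on the cohomology of every vector bundle, and $\xi=0$.
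\end{proof}

Here is an application to projective duality. Biduality fails in positive characteristic, and different varieties can have the same dual. Homma \cite{Homma} proved that this does not happen for two smooth plane curves of degree at least $3$. The same is true in every dimension. The passage from a common tangent space to a twisted vector field is familiar from the study of Gauss maps; compare \cite{Noma}.

\begin{cor}
Let $X,X'\subset\PP^{n+1}$, $n\geq 2$, be smooth hypersurfaces of degree at least $3$. If they have the same dual variety, then $X=X'$.
\end{cor}

\begin{proof}
Let the degrees be $d\leq d'$, and let $X^*$ be the common dual. The Gauss maps pull $\OO(1)$ back to $\OO_X(d-1)$ and $\OO_{X'}(d'-1)$, so they are finite. Let $Z$ be the normalization of a component of $X\times_{X^*}X'$ which dominates $X^*$. The projections $f:Z\to X$ and $f':Z\to X'$ are finite and surjective. Their hyperplane classes satisfy $(d-1)H\sim(d'-1)H'$.

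For every $z\in Z$, the point $f'(z)$ lies on the tangent hyperplane to $X$ at $f(z)$. So the subbundle $\OO_Z(-H')$ of $V^\vee\otimes\OO_Z$ lies in $f^*\mcP^\vee$. Projecting it to $f^*\mcP^\vee/\OO_Z(-H)=f^*T_X(-H)$ gives a section $\sigma$ of $f^*T_X(H'-H)$, which vanishes exactly where $f=f'$. The class $(d'-1)(H-H')\sim(d'-d)H$ has a nonzero section. Taking a root of it, we obtain a nonzero section of $H-H'$ on a finite normal cover of $Z$. Its product with $\sigma$ is zero by Lemma \ref{lem:fields}(1). Hence $\sigma=0$, so $f=f'$ and $X=X'$.
\end{proof}

The Picard number entered the proof of Theorem \ref{thm:finite} only to bound the class of $H$. For an arbitrary source we get finiteness in each class, and now intersections of two quadrics are allowed in every characteristic.

\begin{thm}\label{thm:general}
Let $Z$ be any projective variety. Consider the morphisms $f$ from $Z$ to projective spaces whose image is a complete intersection of degree at least $3$.
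\begin{enumerate}
\item Up to projective equivalence, there are only finitely many such $f$ with $f^*\OO(1)$ in a given numerical class.
\item If $Z$ is defined over an algebraically closed subfield $k_0\subset k$, then every such $f$ is projectively equivalent to a morphism defined over $k_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be very ample on $Z$, and defined over $k_0$ in case (2). Put $H=f^*\OO(1)$. The image $X$ has dimension $n\leq\dim Z$ and degree at most $H^n\cdot A^{\dim Z-n}$. So the numerical class of $H$ leaves finitely many possibilities for $N$ and the multidegree. For each of them form the scheme $\mcM$ as in the proof of Theorem \ref{thm:finite}. The argument given there for the openness of the orbit of $(X,f)$ applies to every morphism covered by Theorem \ref{thm:rigid}. This proves (1). In case (2) the scheme $\mcM$ is defined over $k_0$. Its $k_0$-points are dense, so every open orbit contains one.
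\end{proof}

\begin{rem}
In particular, a complete intersection which is the image of a projective variety defined over $\overline{\FF}_p$ is itself defined over a finite field. The families of \cite{MB} show that this is false for abelian surfaces. A variety over a finite field has only finitely many Frobenius twists. So if $Z$ in Theorem \ref{thm:finite} is defined over $\overline{\FF}_p$, then the targets $X$ fall into finitely many isomorphism classes.

We do not know whether Theorem \ref{thm:finite} extends to odd dimensional intersections of two quadrics in characteristic $2$. By Theorem \ref{thm:general}, only the bound on the degree is missing.
\end{rem}

\begin{ex}
The numerical class has to be fixed in Theorem \ref{thm:general}(1). Let $Z\subset\PP^3$ be a smooth quartic surface with infinitely many automorphisms, such as the Fermat quartic in characteristic $3$ \cite{KS}. Only finitely many automorphisms are linear, because $H^0(Z,T_Z)=0$. Composing the inclusion with the automorphisms of $Z$ therefore gives infinitely many inequivalent morphisms $Z\to\PP^3$, all with the same smooth quartic as image.
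\end{ex}

\end{document}
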